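\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\RK}{\mathfrak{R}_K}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Sums of singular series in number fields]{Sums of singular series in algebraic number fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg, Rodgers, and Roditty-Gershon have found an asymptotic formula for smoothed sums of $\Sing(\eta)-1$, where $\Sing(\eta)$ is the twin prime singular series of an algebraic number field. We give a short proof of their theorem, for the same fields and test functions and with the same bounded error term. We write $\Sing(\eta)$ as a sum of nonnegative weights over the ideals containing $\eta$, so that a single elementary estimate supplies both the main term and the error term. No Ramanujan sums or contour integrals are needed.
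\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: the integers}

The Hardy--Littlewood singular series $\Sing(h)$ conjecturally measures how often two primes differ by $h$. Its mean value is $1$, and the next term in its average is given by
\begin{equation}\label{integers}
\sum_{1\le h\le H}(\Sing(h)-1)\Big(1-\frac hH\Big)=-\frac12\log H+O(1).
\end{equation}
Sharper forms of this are due to Friedlander and Goldston \cite{FrGo} and to Montgomery and Soundararajan \cite{MoSo}; see \cite{GoSu} for the history. The negative term in \eqref{integers} is the reason one expects counts of primes in short intervals to have a smaller variance than the Cram\'er model predicts.

\subsection{Background: algebraic number fields}

Let $K$ be a number field of degree $n$ with ring of integers $\OK$, and let $\RK$ be the residue of $\zeta_K(s)$ at $s=1$. Fix an integral basis, and let $m:\OK\to\Z^n$ send an element to its vector of coordinates. Ideals $\fa$ are always nonzero and integral, $N\fa=[\OK:\fa]$, and $\p$ denotes a prime ideal. In the prime pair conjecture of Gross and Smith \cite{GrSm}, the singular series attached to a nonzero $\eta\in\OK$ is
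\begin{equation}\label{singular}
\Sing(\eta):=\prod_\p\frac{1-\nu_\eta(\p)/N\p}{(1-1/N\p)^2},
\qquad
\nu_\eta(\p):=\begin{cases}1&\text{if }\eta\in\p,\\ 2&\text{if }\eta\notin\p.\end{cases}
\end{equation}
Kuperberg, Rodgers, and Roditty-Gershon \cite{KuRoRo} extended \eqref{integers} to this setting, and were led by their result to a conjecture on the variance of counts of prime elements in small regions.

\subsection{Main result}

The purpose of this note is to reprove their theorem by a simpler argument. We write $\hat w(\xi)=\int_{\R^n}w(x)e^{-2\pi i x\cdot\xi}\,dx$, and $|\cdot|$ for the Euclidean norm.

\begin{dfn}
We say that $w:\R^n\to\R$ is `nice' when it is continuous, is compactly supported, and satisfies $\hat w(\xi)\ll|\xi|^{-n-1}$.
\end{dfn}

This is the class of test functions of \cite{KuRoRo}. Continuity is tacit there: since $\hat w$ is integrable, it serves only to fix the values of $w$ on a null set.

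\begin{thm}[Kuperberg--Rodgers--Roditty-Gershon]\label{thm:main}
For every number field $K$, every nice $w$, and all $H\ge1$,
$$
\sum_{0\ne\eta\in\OK}(\Sing(\eta)-1)\,w\Big(\frac{m(\eta)}H\Big)=-w(0)\,\RK\log(H^n)+O(1).
$$
\end{thm}

Here and below, implied constants depend only on $K$, $m$, and $w$. Theorem \ref{thm:main} is \cite[Thm.~4]{KuRoRo}, with the error term reached at the end of the proof given there.

That proof expands $\Sing(\eta)$ in Ramanujan sums and relates these to lattice point counts by M\"obius inversion. This leaves five sums over ideals, which are estimated using Perron's formula, the convexity bound for $\zeta_K$, and contour shifts in one and two variables. We instead write $\Sing$ as a \emph{convex combination} of the functions $N\fa\cdot\mathbf 1_\fa$, each of mean value $1$, where $\fa$ runs over ideals, principal or not. The terms of size $H^n$ then cancel identically. Because the weights are nonnegative, the estimate that gives the main term also bounds the error.

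Beyond the basic properties of ideals, we quote only Poisson summation and the classical count of ideals of Dedekind and Weber (see \cite[Ch.~VI, \S3 and Ch.~VIII, \S2]{La}):
\begin{equation}\label{weber}
\#\{\fa:\,N\fa\le x\}=\RK\,x+O(x^{1-1/n})\qquad(x\ge1).
\end{equation}

Several ingredients have precedents. Over $\Z$ it is classical to write $\Sing(h)$ as a sum over the divisors of $h$. The closest relative of our identity \eqref{identity} is the formula of Hausman and Shapiro \cite{HaSh} for the variance of reduced residues, in which the same weights occur with finite Euler products. Gorodetsky \cite[\S2]{Go} arrives at that expression by the manipulation we use in Step 1 below. Lemma \ref{lem:mass} is an instance of the standard convolution method, and for $K=\mathbb Q$ the Euler product in its proof is the one in the pair correlation formula of Bogomolny and Keating \cite{BoKe}. Lemma \ref{lem:lattice} is a form of \cite[Lem.~4]{KuRoRo}, and the use of Poisson summation comes from there. We prove it from scratch, replacing the appeal to a reduced basis of $\fa$ by one short element, found by the pigeonhole argument familiar from the finiteness of the class number.

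The proof occupies Sections \ref{sec:prelim} and \ref{sec:proof}. Appendix \ref{app:cube}, which is not needed for it, uses the same positivity to show that an extension suggested in \cite{KuRoRo} fails when $n\ge3$.

\section{Some preliminary estimates for ideals}\label{sec:prelim}

\subsection{The singular series as a sum over ideals}

Put
$$
u_\p:=1-\frac1{(N\p-1)^2},\qquad v_\p:=\frac{N\p}{(N\p-1)^2},
$$
and define
$$
g(\fa):=\prod_{\p\mid\fa}v_\p\prod_{\p\nmid\fa}u_\p
$$
for squarefree $\fa$, with $g(\fa):=0$ otherwise. Since $0\le u_\p\le1$, we have $g(\fa)\ge0$. For any numbers $x_\p\ge0$ with $\sum_\p x_\p/N\p<\infty$,
\begin{equation}\label{expand}
\sum_\fa g(\fa)\prod_{\p\mid\fa}x_\p=\prod_\p(u_\p+v_\p x_\p).
\end{equation}
To see this, multiply out the product over $N\p\le z$ and let $z\to\infty$. Dominated convergence applies, because the term indexed by a squarefree $\fa$ is at most $\prod_{\p\mid\fa}v_\p x_\p$, and these bounds have sum $\prod_\p(1+v_\p x_\p)<\infty$.

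\begin{lem}\label{lem:convex}
For nonzero $\eta\in\OK$,
$$
\Sing(\eta)=\sum_{\fa\ni\eta}g(\fa).
\qquad\text{Moreover,}\qquad
\sum_\fa\frac{g(\fa)}{N\fa}=1.
$$
\end{lem}

\begin{proof}
The factor at $\p$ in \eqref{singular} is $u_\p+v_\p$ if $\eta\in\p$, and $u_\p$ otherwise. So the first identity is \eqref{expand} with $x_\p=\mathbf 1_{\eta\in\p}$. The second is \eqref{expand} with $x_\p=1/N\p$, as $u_\p+v_\p/N\p=1$.
\end{proof}

We need just one estimate for these weights. Write $\log^+Y=\max(\log Y,0)$.

\begin{lem}\label{lem:mass}
For all $Y>0$,
$$
G(Y):=\sum_{N\fa\le Y}g(\fa)=\RK\log^+Y+O(1).
$$
\end{lem}

\begin{proof}
With $q=N\p$, we have
$$
\Big(1-\frac xq\Big)(u_\p+v_\p x)=\frac{(q-x)(q-2+x)}{(q-1)^2}=1-\frac{(1-x)^2}{(q-1)^2}.
$$
Hence for $s>0$, taking $x_\p=(N\p)^{-s}$ in \eqref{expand} gives
\begin{equation}\label{factor}
\sum_\fa\frac{g(\fa)}{(N\fa)^s}=\zeta_K(1+s)\prod_\p\bigg(1-\frac{(1-(N\p)^{-s})^2}{(N\p-1)^2}\bigg).
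\end{equation}
Multiply out the last product as a Dirichlet series $\sum_{k\ge1}h(k)k^{-s}$. Since $\sum_\p(N\p)^{-3/2}$ converges,
\begin{equation}\label{hbound}
\sum_k|h(k)|\,k^{1/4}\le\prod_\p\bigg(1+\frac{(1+(N\p)^{1/4})^2}{(N\p-1)^2}\bigg)<\infty.
\end{equation}
We may therefore evaluate this series at $s=0$, where every factor of the product is $1$, to get $\sum_k h(k)=1$.

By \eqref{weber} and partial summation, $L(x):=\sum_{N\fa\le x}1/N\fa=\RK\log^+x+O(1)$ for all $x>0$. Comparing coefficients in \eqref{factor}, and using $|\log^+(Y/k)-\log^+Y|\le\log k$, we find
$$
G(Y)=\sum_k h(k)L(Y/k)=\sum_k h(k)\big(\RK\log^+Y+O(1+\log k)\big).
$$
The main terms add up to $\RK\log^+Y$, and the errors to $O(1)$ by \eqref{hbound}.
\end{proof}

\subsection{Smoothed counts of the elements of an ideal}

For an ideal $\fa$ define
\begin{equation}\label{Delta}
t_\fa:=\frac H{(N\fa)^{1/n}},\qquad
\Delta_\fa:=\sum_{0\ne\eta\in\fa}w\Big(\frac{m(\eta)}H\Big)-\frac{H^n}{N\fa}\,\hat w(0).
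\end{equation}
When $t_\fa$ is large, the discrepancy $\Delta_\fa$ comes almost entirely from the omitted point $\eta=0$.

\begin{lem}\label{lem:lattice}
For nice $w$, uniformly in $\fa$ and $H$,
$$
\Delta_\fa=\begin{cases}-w(0)+O(1/t_\fa)&\text{if }t_\fa\ge1,\\ O(t_\fa)&\text{if }t_\fa<1.\end{cases}
$$
\end{lem}

\begin{proof}
Put $r=(N\fa)^{1/n}$ and $t=t_\fa=H/r$. The lattice $\Lambda=m(\fa)$ has index $r^n$ in $\Z^n$. Let $\Lambda^*=\{y\in\R^n:\,x\cdot y\in\Z\text{ for all }x\in\Lambda\}$ be its dual. For nonzero $\alpha\in\fa$, let $M_\alpha$ be the matrix of multiplication by $\alpha$, so that $M_\alpha m(\beta)=m(\alpha\beta)$. It is nonsingular, and its entries are fixed linear forms in $m(\alpha)$, so they are $O(|m(\alpha)|)$. Because $\fa$ is an ideal,
\begin{equation}\label{inclusion}
M_\alpha\Z^n\subseteq\Lambda.
\end{equation}
Both cases of the lemma come from this inclusion.

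The set $\{0,1,\dots,\lfloor r\rfloor\}^n$ has more than $r^n$ points, so two of them are congruent modulo $\Lambda$. Their difference gives a nonzero $\alpha\in\fa$ with $|m(\alpha)|\ll r$. By \eqref{inclusion}, the transpose $y\mapsto k=M_\alpha^{T}y$ maps $\Lambda^*$ injectively into $\Z^n$. Also $|k|\ll r|y|$, that is, $|Hy|\gg t|k|$. Therefore
$$
\sum_{0\ne y\in\Lambda^*}|\hat w(Hy)|\ll\sum_{0\ne k\in\Z^n}(t|k|)^{-n-1}\ll t^{-n-1}.
$$
As this sum converges and $w$ is continuous with compact support, Poisson summation applies, in the form $\sum_{x\in\Lambda}w(x/H)=t^n\sum_{y\in\Lambda^*}\hat w(Hy)$. Thus for every value of $t$,
\begin{equation}\label{poisson}
\Delta_\fa+w(0)=t^n\sum_{0\ne y\in\Lambda^*}\hat w(Hy)\ll\frac1t,
\end{equation}
which proves the first case.

For any nonzero $\eta\in\fa$, comparing indices in \eqref{inclusion} gives $r^n\le|\det M_\eta|\ll|m(\eta)|^n$, so $|m(\eta)/H|\gg1/t$. Since $w$ has compact support, there is a constant $c\in(0,1)$ such that every term of the sum in \eqref{Delta} vanishes when $t\le c$. In that range $\Delta_\fa=-t^n\hat w(0)\ll t$. Finally, for $c<t<1$ we have $\Delta_\fa\ll1\ll t$ by \eqref{poisson}.
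\end{proof}

\section{Sums of singular series: the proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Denote the sum in the theorem by $T(H)$.

\medskip
\emph{Step 1:} We express $T(H)$ exactly in terms of the discrepancies. By the two identities of Lemma \ref{lem:convex},
$$
\sum_{0\ne\eta\in\OK}\Sing(\eta)\,w\Big(\frac{m(\eta)}H\Big)
=\sum_\fa g(\fa)\sum_{0\ne\eta\in\fa}w\Big(\frac{m(\eta)}H\Big)
=H^n\hat w(0)+\sum_\fa g(\fa)\Delta_\fa,
$$
where the double sum has only finitely many nonzero terms. With $1$ in place of $\Sing(\eta)$, the left side is $H^n\hat w(0)+\Delta_{\OK}$ by definition. Subtracting,
\begin{equation}\label{identity}
T(H)=\sum_\fa g(\fa)\Delta_\fa-\Delta_{\OK}.
\end{equation}

\medskip
\emph{Step 2:} We insert Lemma \ref{lem:lattice}. Since $\Delta_{\OK}\ll1$, $g\ge0$, and $t_\fa\ge1$ exactly when $N\fa\le H^n$, this gives
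$$
T(H)=-w(0)\,G(H^n)+O\Big(1+\sum_\fa g(\fa)\min(t_\fa,1/t_\fa)\Big).
$$
By Lemma \ref{lem:mass}, the first term is $-w(0)\RK\log(H^n)+O(1)$.

\medskip
\emph{Step 3:} The same lemma bounds the error. For $j\in\Z$, the ideals with $2^j\le t_\fa<2^{j+1}$ have total weight
$$
G\big(H^n/2^{jn}\big)-G\big(H^n/2^{(j+1)n}\big)\ll1,
$$
uniformly in $j$ and $H$. Hence
\begin{equation}\label{dyadic}
\sum_\fa g(\fa)\min(t_\fa,1/t_\fa)\ll\sum_{j\in\Z}2^{-|j|}\ll1,
\end{equation}
and the theorem follows.
\end{proof}

\appendix
\section{A test function coming from the cube}\label{app:cube}

It is suggested after \cite[Thm.~4]{KuRoRo} that the asymptotic formula should remain true for $w=\mathbf 1_{\mathcal U}*\mathbf 1_{\mathcal U}$ whenever $\mathcal U$ is a convex region. The identity \eqref{identity} shows that this is not so for $\mathcal U=(-\frac12,\frac12)^n$ in degree at least three.

\begin{prop}
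Let $n\ge3$ and $w(x)=\prod_{i=1}^n\max(1-|x_i|,0)$, and fix a rational prime $\ell$ unramified in $K$. Then $T(H)\gg_\ell H^{n-2}$ for all large integers $H$ not divisible by $\ell$.
\end{prop}

\begin{proof}
Here $\hat w(\xi)=\prod_i\big(\frac{\sin\pi\xi_i}{\pi\xi_i}\big)^2$ and $w(0)=\hat w(0)=1$. The proof of \eqref{identity} did not use the decay of $\hat w$. The equality in \eqref{poisson} also remains valid, its sum being absolutely convergent because $\Lambda^*\subseteq(N\fa)^{-1}\Z^n$.

From $\hat w\ge0$ we get $\Delta_\fa\ge-1$, and from $w\ge0$ we get $\Delta_\fa\ge-t_\fa^n$. So $\Delta_\fa\ge-\min(1,t_\fa)$, and by Lemma \ref{lem:mass} and \eqref{dyadic} the negative terms of $\sum_\fa g(\fa)\Delta_\fa$ total $O(\log H)$. For integer $H$ we also have $\Delta_{\OK}=-1$, since $\hat w$ vanishes on $\Z^n\setminus\{0\}$.

It remains to find one large term. Let $\fb$ be the product of the distinct prime ideals dividing $2\ell$. Then $g(\fb)>0$, because $\sum_\p(1-u_\p)$ converges and $u_\p=0$ only when $N\p=2$. As $\ell$ is unramified, $\fb\subseteq\ell\OK$, so $y=(1/\ell,0,\dots,0)$ lies in the dual of $m(\fb)$. Keeping only this term in \eqref{poisson},
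$$
\Delta_\fb+1\ge\frac{H^n}{N\fb}\Big(\frac{\sin(\pi H/\ell)}{\pi H/\ell}\Big)^2\gg_\ell H^{n-2}.
$$
The proposition now follows from \eqref{identity}.
\end{proof}

\end{document}
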